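\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\SK}{\textsc{B-Skip-Edf}}

\title{Pull-Based Data Broadcast without Extra Bandwidth:\\ Dependencies Have a Polynomial Price}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In pull-based data broadcast with dependencies, each user asks for a set of items among $n$, one transmission of an item serves everybody waiting for it, and the goal is to minimize the average flow time. The known algorithms for this problem need more bandwidth than the optimum to which they are compared. For single-item requests and unit lengths, an offline algorithm can do without extra bandwidth and lose only a polylogarithmic factor. We show that this fails as soon as either restriction is lifted. With unit lengths and at most $k$ items per request, the problem is NP-hard to approximate within $k^{1-\epsilon}$, on instances of size polynomial in $k$. The exponent is optimal, since it is achieved by ignoring the dependencies. This raises the known inapproximability factor from $\log^{1/2-\epsilon}n$ to $n^{\Omega(1)}$. The same reduction gives polynomial hardness for single-item requests with two item lengths. It is deterministic and does not use the PCP theorem. On the positive side, we give an $O(\sqrt n\log T)$-approximation for arbitrary sets and lengths, where $T$ is the time horizon. It uses no extra bandwidth.

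\paragraph{Keywords:} Pull-based broadcast, Flow time, Dependencies, Hardness of approximation, Resource augmentation.
\end{abstract}

\section{Introduction}

\paragraph{Motivations.}
A broadcast server saves bandwidth by answering many users with one transmission. A user often needs several items, and is satisfied only when the last of them has arrived. Robert and Schabanel~\cite{RS} modeled this situation and gave an online algorithm whose flow time is within a constant factor of the optimum, provided that it has slightly more than four times the bandwidth. Some extra bandwidth is unavoidable online, because the future requests are unknown. It is natural to ask whether this ignorance is the only obstacle. For single-item requests and unit lengths it essentially is: when the requests are known in advance, a polylogarithmic ratio can be reached at equal bandwidth. We answer the question for the general model, in the negative.

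\paragraph{Offline data broadcast with dependencies.}
The scheduler knows the lengths of the $n$ items, the requested sets and their arrival times. It has a channel of bandwidth $1$, which it may share among items, and it may preempt broadcasts. The flow time of a request runs from its arrival until all its items have been received. We ask how close to the optimal total flow time a polynomial-time algorithm can get.

\paragraph{Background.}
In the \emph{online} setting, Edmonds and Pruhs~\cite{EP} obtained a constant ratio with bandwidth $4+\epsilon$ for single-item requests of arbitrary lengths, and \cite{RS} extended this to dependencies. Im and Moseley~\cite{IM} lowered the bandwidth to $1+\epsilon$ for single items of unit length. Bansal, Krishnaswamy and Nagarajan~\cite{BKN} obtained the ratio $O(1/\epsilon^3)$ with bandwidth $1+\epsilon$, and extended their method to versions of the problem with arbitrary lengths and dependencies.

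The \emph{offline} literature deals mostly with single items of unit length. This case is NP-hard~\cite{EH,CEGK}, and the first algorithms for it used extra bandwidth~\cite{KPV}. At equal bandwidth, the ratio went from $O(\sqrt n)$~\cite{BCKN} to $O(\log^2 n/\log\log n)$~\cite{BCS}. Bansal, Charikar, Krishnaswamy and Li~\cite{BCKL} then obtained $\tilde O(\log^{3/2}n)$, together with an inapproximability factor of $\Omega(\log^{1/2-\epsilon}n)$. With dependencies or arbitrary lengths, we know of no stronger hardness result, and of no ratio at equal bandwidth below the trivial $O(n)$. For another kind of dependencies, namely precedence constraints between jobs, Kulkarni and Li~\cite{KL} ruled out the ratio $n^{1/(\log\log n)^{c}}$ for some constant $c$, under the Exponential Time Hypothesis.

\paragraph{Our contribution.}
Let $k$ denote the largest size of a requested set. Call \emph{size} of an instance the sum $M$ of the number of items, the number of requests and the last arrival time. For unit lengths, one can split each request into single items and run the algorithm of~\cite{BCKL}. This gives the ratio $k\log^{O(1)}M$ (Fact~\ref{fact:ignore}). We prove that no polynomial-time algorithm makes substantially better use of the dependencies.

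\begin{theorem}[Main result]\label{thm:main}
Consider the instances with unit-length items and size $M\leq k^{121}$.
\begin{enumerate}
\item For all $\epsilon>0$, it is NP-hard to approximate their optimal flow time within $k^{1-\epsilon}$. In particular, it is NP-hard to approximate it within $n^{1/120}$.
\item Unless $\mathrm{NP}\subseteq\bigcap_{\delta>0}\mathrm{DTIME}(2^{N^\delta})$, there is a constant $c$ such that no polynomial-time algorithm achieves the ratio $O(k/\log^cM)$ on them.
\end{enumerate}
Both statements hold even if the algorithm is given bandwidth $1+1/n$.
\end{theorem}

A long item can play the role of a large requested set. Hence the same reduction applies to the model of~\cite{EP}.

\begin{theorem}[Two lengths suffice]\label{thm:lengths}
It is NP-hard to approximate the optimal flow time within $n^{1/120}$ when every request asks for one item and there are only two item lengths, both at most $n$. This holds even if the algorithm is given bandwidth $1+1/n$.
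\end{theorem}

Thus, in either setting, an algorithm with bandwidth $1+\epsilon$ and running time polynomial in the input size and $1/\epsilon$ cannot have ratio $(1/\epsilon)^{o(1)}$, unless $\mathrm P=\mathrm{NP}$. Our last result is an algorithm for the general problem. Here $T$ is, up to a constant factor, the last arrival time plus the total length of the items.

\begin{theorem}[Approximation at equal bandwidth]\label{thm:alg}
For arbitrary requested sets and integer lengths, the randomized algorithm \SK{} computes in expected polynomial time a schedule of bandwidth $1$ whose expected flow time is $O(\sqrt n\log T)$ times the optimum.
\end{theorem}

The reduction builds on several earlier ideas. Encoding linear constraints along three orderings into a broadcast instance, whose phases are separated by unusable time intervals, comes from the lower bounds of~\cite{BCKL}. Blocking a machine with a stream of short jobs is classical~\cite{KTW}. The gap in~\cite{BCKL} comes from the error made in rounding a fractional solution, which is only polylogarithmic. Ours comes from the size of the \emph{support} of the fractional solution, which dependencies are able to charge. We force a large support by means of tables of evaluations of polynomials. Such tables are also behind the recent polynomial-factor hardness results for codes and lattices, which began with OpenAI's reduction for the closest vector problem (see \cite{HS,Gao} and the references there). Those proofs decode from exact identities over a finite field. A schedule only provides approximate equations over the reals, so we use a different system, which we decode with the Johnson bound. The algorithm starts from the randomly shifted rounding of~\cite{BCKN}, and ends with earliest-deadline-first as in~\cite{EP,RS}.

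\medskip
Section~\ref{sec:def} fixes the model. Section~\ref{sec:sparse} proves a gap for an auxiliary problem on linear equations. Section~\ref{sec:hard} transfers this gap to broadcast and proves Theorems~\ref{thm:main} and~\ref{thm:lengths}. Section~\ref{sec:alg} proves Theorem~\ref{thm:alg}.

\section{Definitions and notations}\label{sec:def}

\paragraph{The problem.}
We use the model of~\cite{RS}. There are $n$ items, and item $i$ has an integer length $\ell_i\geq1$. There are $q$ requests, and request $j$ arrives at an integer time $a_j\geq0$ and asks for a non-empty set $S_j$ of items. Requests may be identical, in which case each copy is listed in the input.

\paragraph{Schedule.}
A schedule of bandwidth $s$ gives each item a non-negative rate at each time, and these rates sum to at most $s$. The \emph{bandwidth received} by an item in a time interval is the integral of its rate. The broadcasts of item $i$ follow one another, and each one ends when it has received $\ell_i$.

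\paragraph{Cost.}
Request $j$ completes at the first time $c_j$ such that $[a_j,c_j]$ contains an entire broadcast of every item of $S_j$. The flow time of a schedule is $\sum_j(c_j-a_j)$, and $\OPT$ is its optimum with bandwidth $1$. Our lower bounds on flow times use only the following property:
\begin{equation}\label{eq:recv}
\text{every item $i\in S_j$ receives bandwidth at least $\ell_i$ during $[a_j,c_j]$.}
\end{equation}
The good schedules in our reduction are non-preemptive. Theorems~\ref{thm:main} and~\ref{thm:lengths} therefore also hold if preemption is forbidden, or if users may join a broadcast in the middle and buffer its pieces. Note that \eqref{eq:recv} gives $\OPT\geq\sum_j\sum_{i\in S_j}\ell_i\geq q$.

\paragraph{Earliest-deadline-first.}
Consider preemptive jobs on one machine of speed $1$, each with a time window. Suppose that for every interval, the jobs whose windows it contains have total length at most the length of the interval. Then earliest-deadline-first (EDF) runs every job within its window~\cite{Horn}.

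\begin{fact}[Ignoring dependencies costs a factor $k$]\label{fact:ignore}
For unit lengths, there is a polynomial-time $k\log^{O(1)}M$-approximation with bandwidth $1$.
\end{fact}

\begin{proof}
Replace each request by one request for each of its items. This multiplies the flow time of any schedule by a factor between $1$ and $k$. Then apply the algorithm of~\cite{BCKL}, whose ratio is polylogarithmic with respect to the best schedule that sends one item per integer time slot. This restriction costs at most a factor $2$. Indeed, widen the time span of each broadcast of an arbitrary schedule to integer endpoints, and run EDF on these windows. The result uses integer slots and delays each request by less than $1$.
\end{proof}

\section{Sparse Solutions of Partition Systems}\label{sec:sparse}

A \emph{partition system} consists of a set $V$ of variables, some of which are \emph{marked}, and of three partitions $\Pi_1,\Pi_2,\Pi_3$ of $V$. Each class $C$ of each partition has an integer \emph{target} $\tau_C\in[0,|C|]$, and the targets of each partition sum to $|V|/2$. An assignment $\xi:V\to\mathbb R_{\geq0}$ has \emph{error} at most $\delta$ if $|\sum_{w\in C}\xi_w-\tau_C|\leq\delta$ for every class $C$.

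We reduce from \textsc{Exact Cover}~\cite{Karp}: given subsets $E_1,\ldots,E_N$ of a set $U$, decide whether some of them partition $U$. After adding empty sets, we may assume that $U\subseteq\{0,\ldots,N-1\}$ and that $N$ is large. Fix a prime $k\geq100N^2$ and let $\F$ be the field with $k$ elements. A value is \emph{heavy} if it is at least $1/(10Nk)$. This section proves the following.

\begin{lemma}[Sparse or spread]\label{lem:partition}
One can build in time $k^{O(1)}$ a partition system with at most $k^5$ variables, of which $2Nk^2$ are marked, with the following properties.
\begin{itemize}
\item If there is an exact cover, some $0/1$ assignment of error $0$ sets exactly $Nk$ marked variables to $1$.
\item Otherwise, every assignment of error at most $k^{-7}$ has at least $k^2/(400N^3)$ heavy marked variables.
\end{itemize}
\end{lemma}

We first obtain this gap for a general linear system, and then put that system in the required form.

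\paragraph{The linear system.}
Define $e_t=\sum_{a\in E_t}X^a$ and $e_*=\sum_{a\in U}X^a$ in $\F[X]$. Since $k>N$, a subfamily is an exact cover if and only if its polynomials sum to $e_*$. Let $\mathcal P_t$ be the set of sums of subfamilies of $e_1,\ldots,e_{t-1}$. All these polynomials have degree less than $N$, so two distinct ones agree on fewer than $N$ points.

For $1\leq t\leq N$, $x,u,y,v\in\F$ and $b\in\{0,1\}$, we have an unknown $p_t(x,u,y,v,b)$ and a \emph{marked} unknown $m_t(x,u,b)$. The intended meaning of $p_t(x,u,y,v,b)=1$ is that the sum chosen before step $t$ takes the value $u$ at $x$ and the value $v$ at $y$, and that $b$ tells whether $E_t$ is chosen. The unknown $m_t$ records the same information at one point only. For $1\leq t\leq N$, let
\begin{align*}
\In_t(x,u,y,v)&=\sum_b p_t(x,u,y,v,b),\\
\Out_t(x,u,y,v)&=\sum_b p_t\big(x,\,u-be_t(x),\,y,\,v-be_t(y),\,b\big).
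\end{align*}
Let $\Out_0(x,u,y,v)$ be the constant $1$ if $u=v=0$, and $0$ otherwise. Let $\In_{N+1}(x,u,y,v)$ be the constant $1$ if $u=e_*(x)$ and $v=e_*(y)$, and $0$ otherwise. The equations are, for all values of the free indices,
\begin{align}
\In_{t+1}(y,v,x,u)&=\Out_t(x,u,y,v) &&(0\leq t\leq N),\label{eq:flow}\\
\textstyle\sum_v p_t(x,u,y,v,b)&=m_t(x,u,b) &&(1\leq t\leq N).\label{eq:marg}
\end{align}
Note that \eqref{eq:flow} exchanges the two evaluation points.

The analysis rests on the following idea. Suppose that at step $t$, the value at $x$ identifies a genuine partial sum. By \eqref{eq:marg}, the choice of $b$ does not depend on $y$, so $y$ is a fresh random point for the next partial sum. If few marked unknowns are heavy, this next sum lies in a short list, and its value at $y$ identifies it in the list. The two points then exchange roles. After $N$ steps we have a genuine sum that agrees with $e_*$ at many points.

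\begin{lemma}[Decoding]\label{lem:decode}
Suppose that non-negative values satisfy each equation of \eqref{eq:flow} and \eqref{eq:marg} up to an additive error $\eta=k^{-4}$, and that fewer than $k^2/(400N^3)$ marked unknowns are heavy. Then there is an exact cover.
\end{lemma}

\begin{proof}
Let $\beta=1/(10N)$, so that heavy means at least $\beta/k$.

\emph{Total mass.} For $1\leq t\leq N$, summing $p_t$, $\In_t$ or $\Out_t$ over all indices gives the same number. The sum of $\Out_0$ is $k^2$, and \eqref{eq:flow} has $k^4$ equations for each $t$. Hence $\sum p_t\leq k^2+N$. Summing \eqref{eq:marg} gives $k\sum m_t\leq k^2+N+2k^3\eta$, and so
\begin{equation}\label{eq:mass}
\sum_{x,u,b}\big(m_t(x,u,b)+\eta\big)\leq2k.
\end{equation}

\emph{Decoders.} A \emph{decoder for step $t$} is a partial map $(x,u)\mapsto D_{x,u}$ from $\F^2$ to $\mathcal P_t$ such that $D_{x,u}(x)=u$. Its \emph{score} is
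\[
\sigma(D)=\sum_{(x,u)\in\operatorname{dom}D}\ \sum_y\In_t\big(x,u,y,D_{x,u}(y)\big).
\]
Call \emph{term} a tuple $(x,u,b,y)$ with $(x,u)\in\operatorname{dom}D$. Its \emph{weight} is $p_t(x,u,y,D_{x,u}(y),b)$, so the weights sum to $\sigma(D)$. Its \emph{polynomial} is $f=D_{x,u}+be_t\in\mathcal P_{t+1}$, which does not depend on $y$. We use two observations.
\begin{itemize}
\item[(a)] By \eqref{eq:marg}, a term weighs at most $m_t(x,u,b)+\eta$. By \eqref{eq:mass}, a set of terms with at most $c$ values of $y$ for each $(x,u,b)$ thus weighs at most $2kc$.
\item[(b)] The weight of a term is one of the two summands of $\Out_t(x,f(x),y,f(y))$, and distinct terms correspond to distinct unknowns.
\end{itemize}

\emph{From one step to the next.} Let $D$ be a decoder for a step $t<N$. We build a decoder $D'$ for step $t+1$ with
\begin{equation}\label{eq:step}
\sigma(D')\geq\sigma(D)-4\beta k^2-3.
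\end{equation}
Let $A$ be the set of pairs $(y,v)$ such that $m_{t+1}(y,v,b)$ is heavy for some $b$. By assumption, $|A|<\beta^2k^2/(4N)$. Let $\mathcal L$ be the set of $f\in\mathcal P_{t+1}$ such that $(y,f(y))\in A$ for at least $\beta k$ values of $y$.

We claim that $|\mathcal L|<\beta k/N$. Otherwise, take $h=\lfloor\beta k/N\rfloor\geq\beta k/(2N)$ members of $\mathcal L$. Any two of their graphs share fewer than $N$ points, so
\[
|A|\geq h\beta k-h^2N/2\geq h\beta k/2\geq\beta^2k^2/(4N),
\]
a contradiction.

Let $D'_{y,v}$ be any member of $\mathcal L$ with value $v$ at $y$, if there is one. Say that a term of $D$ with polynomial $f$ is \emph{kept} if $D'_{y,f(y)}$ is defined and equals $f$, and \emph{lost} otherwise. We bound the weight of three kinds of terms.

First, consider the lost terms with $(y,f(y))\in A$. Fix $(x,u,b)$, and hence $f$. If $f\notin\mathcal L$, fewer than $\beta k$ values of $y$ give such a term. If $f\in\mathcal L$, then $f$ must agree at $y$ with another member of $\mathcal L$, which happens for at most $N|\mathcal L|<\beta k$ values of $y$. By (a), these terms weigh at most $2\beta k^2$.

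Second, consider the terms with $(y,f(y))\notin A$. By (b), \eqref{eq:flow} and \eqref{eq:marg}, they weigh at most
\begin{align*}
\sum_{(y,v)\notin A}\sum_{x,u}\Out_t(x,u,y,v)
&\leq1+\sum_{(y,v)\notin A}\sum_{x,u}\In_{t+1}(y,v,x,u)\\
&\leq1+\sum_{(y,v)\notin A}\sum_{x,b}\big(m_{t+1}(y,v,b)+\eta\big)\ \leq\ 2\beta k^2+2.
\end{align*}

Third, by (b) and \eqref{eq:flow}, the kept terms weigh at most
\[
\sum_{(y,v)\in\operatorname{dom}D'}\ \sum_x\Out_t\big(x,D'_{y,v}(x),y,v\big)\leq\sigma(D')+k^3\eta\leq\sigma(D')+1.
\]
Adding the three bounds proves \eqref{eq:step}.

\emph{Conclusion.} The decoder for step $1$ that maps every $(x,0)$ to the zero polynomial has score at least $k^2-1$. By \eqref{eq:step}, some decoder for step $N$ has score at least $0.6k^2-3N$. Suppose that there is no exact cover. Then each of its terms has $f\neq e_*$. By (a), the terms with $f(y)=e_*(y)$ weigh at most $2kN$. By (b) and \eqref{eq:flow} for $t=N$, the other terms weigh at most $k^4\eta=1$. So $0.6k^2-3N\leq2kN+1$, which contradicts $k\geq100N^2$.
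\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:partition}]
Each unknown $p_t(\cdot)$ occurs in $3$ equations, and each $m_t(\cdot)$ occurs in $k$ equations. For an unknown $w$ with $d$ occurrences, create the variables $w_1,\ldots,w_d$ and their \emph{complements} $\bar w_1,\ldots,\bar w_d$. Mark $w_1$ if $w$ is marked. This gives at most $16Nk^4\leq k^5$ variables, of which $2Nk^2$ are marked.

The classes of $\Pi_1$ are the pairs $\{w_a,\bar w_a\}$. The classes of $\Pi_2$ are the pairs $\{\bar w_a,w_{a+1}\}$, with indices modulo $d$. All these classes have target $1$.

For $\Pi_3$, write each equation as a signed sum of at most $k+1$ unknowns equal to a constant $c$, and let $\nu$ be its number of negative signs. Form a class $C$ as follows: if the $a$-th occurrence of $w$ is in this equation, put $w_a$ in $C$ when its sign is positive, and $\bar w_a$ when it is negative. The target of $C$ is $c+\nu$, which lies in $[0,|C|]$ for each of our equations. The partners in $\Pi_1$ of the variables of $C$ form a second class, with target $|C|-c-\nu$. The targets of each partition then sum to $|V|/2$.

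Suppose that the bits $b_1,\ldots,b_N$ describe an exact cover, and let $f_t=\sum_{t'<t}b_{t'}e_{t'}$. Set $p_t(x,f_t(x),y,f_t(y),b_t)$ and $m_t(x,f_t(x),b_t)$ to $1$ for all $t,x,y$, and all other unknowns to $0$. This solves \eqref{eq:flow} and \eqref{eq:marg}. Setting $w_a=w$ and $\bar w_a=1-w$ gives the first property.

Conversely, take an assignment of error at most $\delta=k^{-7}$. By $\Pi_1$ and $\Pi_2$, the values of $w_a$ and $w_{a+1}$ differ by at most $2\delta$. So each $w_a$ is within $2k\delta$ of $w_1$, and each $\bar w_a$ is within $2k\delta$ of $1-w_1$. Give each unknown $w$ the value of $w_1$. By $\Pi_3$, every equation then holds up to $\delta+2k(k+1)\delta\leq k^{-4}$. Lemma~\ref{lem:decode} gives the second property.
\end{proof}

\section{Hardness of Broadcast with Dependencies}\label{sec:hard}

We now turn the partition system of Lemma~\ref{lem:partition} into a broadcast instance. Each variable $w$ becomes a large bundle of items, which can only be broadcast during seven phases. Single-item requests force a good schedule to send roughly the same fraction $\xi_w$ of the bundle in each even phase, and $1-\xi_w$ in each odd phase. Their arrival times force $\xi$ to have small error. The dependencies then charge for the support of $\xi$: postponing about a $1/k$ fraction of a bundle delays nearly as many users as postponing all of it.

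\paragraph{The time line.}
Let
\[
B=k^{10},\qquad W=k^{120},\qquad L_h=k^{17h}\quad(1\leq h\leq7).
\]
Starting at time $0$, time is divided into phase $1$, barrier $1$, phase $2$, \ldots, phase $7$, barrier $7$. Each phase has length $|V|B/2\leq k^{15}/2$, and barrier $h$ has length $L_h$. For $h\leq6$, phase $h+1$ thus ends before time $2L_h$.

For $r\in\{1,2,3\}$, fix an order on the classes of $\Pi_r$. Phases $2r-1$ and $2r$ are each divided into one \emph{segment} per class $C$ of $\Pi_r$, in this order. The segment of $C$ has length $B(|C|-\tau_C)$ in phase $2r-1$, and $B\tau_C$ in phase $2r$. It may be empty. The segment of a variable is the segment of its class.

\paragraph{The items and the requests.}
All items have unit length. Each variable has a \emph{bundle} of $B$ items, indexed by $\F^{10}$. There is one more item for each time unit of each barrier. Hence $\sum_hL_h\leq n\leq2k^{119}$. There are three kinds of requests.
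\begin{itemize}
\item \emph{Barrier requests.} For each $h\leq7$ and $1\leq d\leq L_h$, exactly $d$ time units before the end of barrier $h$, there arrive $\lceil W/d\rceil$ requests for the item of this time unit.
\item \emph{Link requests of index $h\leq6$.} For each variable $w$ and each item of its bundle, $W/(k^{15}L_h)$ requests for this item arrive at the beginning of the segment of $w$ in phase $h$.
\item \emph{Line requests.} For each marked variable $w$ and each pair $(\mathbf a,\mathbf b)\in\F^{10}\times\F^{10}$, there arrive at time $0$ exactly $\omega=W/(kB^2L_1)$ requests for the subset $\{\mathbf a+\lambda\mathbf b:\lambda\in\F\}$ of the bundle of $w$.
\end{itemize}
All multiplicities are integers. The largest requested sets have $k$ items. There are $O(W\log k)$ requests, so $M\leq k^{121}$ for large $k$.

\begin{lemma}[Completeness]\label{lem:yes}
If there is an exact cover, then $\OPT=O((N+\log k)W)$.
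\end{lemma}

\begin{proof}
Take the $0/1$ assignment of Lemma~\ref{lem:partition}. Broadcast each barrier item when it is requested. Broadcast the bundles of value $1$ in every even phase, and the bundles of value $0$ in every odd phase. In phases $1$ to $6$, place each bundle in its segment. The bundles fit exactly, since the assignment has error $0$.

Each barrier request waits $1$, for a total of $O(W\log k)$. There are at most $W/L_h$ link requests of index $h$. They complete in phase $h$ or $h+1$, so the link requests wait at most $12W$ in total. The line requests of the variables of value $0$ complete in phase $1$, and wait at most $2Nk^2\cdot B^2\omega\cdot k^{15}\leq W$ in total. The line requests of the $Nk$ marked variables of value $1$ complete in phase $2$, and wait at most $Nk\cdot B^2\omega\cdot2L_1=2NW$ in total.
\end{proof}

\begin{lemma}[From schedules to assignments]\label{lem:extract}
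Consider a schedule of bandwidth $1+1/n$ and flow time at most $kW$. Let $\xi_wB$ be the bandwidth received by the bundle of $w$ in phase $2$, and let $\gamma=k^{-8}$. Then $\xi$ has error at most $k^{-7}$. Moreover, the bundle of $w$ receives at most $(1-\xi_w+3\gamma)B$ before the end of barrier $1$.
\end{lemma}

\begin{proof}
The extra bandwidth $1/n$ adds at most $1$ to the capacity of each phase, and at most $1$ to the total capacity of the barriers.

Suppose that a barrier item receives less than $1$ between the arrival of its requests and the end of its barrier. By \eqref{eq:recv}, it contributes at least $\lceil W/d\rceil d\geq W$ to the flow time. So there are at most $k$ such items, and the bundles together receive at most $k+1\leq\gamma B$ during the barriers. Similarly, every link request of index $h$ completes by the end of barrier $h+1$. Otherwise its copies alone would contribute at least $L_{h+1}W/(k^{15}L_h)=k^2W$.

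Let $g_{w,h}B$ be the bandwidth received by the bundle of $w$ in phase $h$. For $h\leq6$, let $g'_{w,h}B$ be the part received from the beginning of the segment of $w$ onwards. Let $\zeta_wB$ be the bandwidth received by the bundle during all the barriers. We have
\[
\sum_w\zeta_w\leq\gamma,\qquad\sum_wg_{w,h}\leq|V|/2+\gamma,\qquad g'_{w,h}+g_{w,h+1}+\zeta_w\geq1\quad(h\leq6),
\]
where the last inequality is \eqref{eq:recv} for the link requests. For $h\leq6$, put $s_{w,h}=g_{w,h}+g_{w,h+1}+\zeta_w-1$. Then
\[
s_{w,h}\geq g_{w,h}-g'_{w,h}\geq0\qquad\text{and}\qquad\sum_ws_{w,h}\leq3\gamma.
\]
For $h=1$ this gives $g_{w,1}+\zeta_w\leq1-\xi_w+3\gamma$, which proves the second claim.

It also gives $\sum_w|g_{w,h}+g_{w,h+1}-1|\leq4\gamma$. Let $\xi_{w,h}=\xi_w$ for even $h$, and $\xi_{w,h}=1-\xi_w$ for odd $h$. Since $g_{w,2}=\xi_w$, we get $\sum_w|g_{w,h}-\xi_{w,h}|\leq4\gamma|h-2|$. Therefore
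\begin{equation}\label{eq:close}
\sum_w|g'_{w,h}-\xi_{w,h}|\leq19\gamma\qquad(h\leq6).
\end{equation}

Now take a suffix of the ordered classes of $\Pi_r$. Let $V'$ be the union of these classes and $\tau$ the sum of their targets. Their segments form the last $B\tau$ time units of phase $2r$, and the last $B(|V'|-\tau)$ time units of phase $2r-1$. Hence
\[
\sum_{w\in V'}g'_{w,2r}\leq\tau+\gamma\qquad\text{and}\qquad\sum_{w\in V'}g'_{w,2r-1}\leq|V'|-\tau+\gamma.
\]
With \eqref{eq:close}, these two inequalities give $|\sum_{w\in V'}\xi_w-\tau|\leq20\gamma$. Each class is the difference of two suffixes, so the error of $\xi$ is at most $40\gamma\leq k^{-7}$.
\end{proof}

\begin{lemma}[Soundness]\label{lem:no}
If there is no exact cover, every schedule of bandwidth $1+1/n$ has flow time at least $kW/(8400N^4)$.
\end{lemma}

\begin{proof}
We may assume that the flow time is at most $kW$. By Lemmas~\ref{lem:extract} and~\ref{lem:partition}, at least $k^2/(400N^3)$ marked variables $w$ have $\xi_w\geq1/(10Nk)$. Fix one of them. Call an item of its bundle \emph{late} if it receives less than $1$ before the end of barrier $1$. By Lemma~\ref{lem:extract}, the late items form a fraction $\delta\geq\xi_w-3\gamma\geq1/(20Nk)$ of the bundle.

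For a uniform pair $(\mathbf a,\mathbf b)$, the $k$ points $\mathbf a+\lambda\mathbf b$ are uniform and pairwise independent. Let $Z$ be the number of values of $\lambda$ that give a late item. Then $\E Z=k\delta$ and $\E Z^2\leq k\delta+(k\delta)^2$. By the Cauchy--Schwarz inequality,
\[
\Pr[Z>0]\geq\frac{k\delta}{1+k\delta}\geq\frac1{21N}.
\]
A line request containing a late item waits at least $L_1$. So the flow time is at least
\[
\frac{k^2}{400N^3}\cdot\frac{B^2\omega}{21N}\cdot L_1=\frac{kW}{8400N^4}.\qedhere
\]
\end{proof}

The two hardness theorems follow.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The instance is built in time $k^{O(1)}$. The bounds of Lemmas~\ref{lem:yes} and~\ref{lem:no} differ by a factor
\[
\Omega\!\left(\frac{k}{N^4(N+\log k)}\right).
\]
An algorithm with a smaller ratio decides \textsc{Exact Cover}, even if it uses bandwidth $1+1/n$.

For the first statement, assume $\epsilon\leq1$ and choose a prime $k=\Theta(N^{6/\epsilon})$. The reduction takes polynomial time, and the factor exceeds $k^{1-\epsilon}$ for large $N$. With $\epsilon=1/200$ it exceeds $n^{1/120}$, since $n\leq2k^{119}$.

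For the second statement, suppose that the ratio $O(k/\log^cM)$ is achievable for every $c$. Given $\delta\in(0,1)$, choose a prime $k=\Theta(2^{N^\delta})$ and $c=6/\delta$. The factor above is $\Omega(k/N^5)$, whereas $k/\log^cM=O(k/N^6)$. So \textsc{Exact Cover} can be decided in time $2^{O(N^\delta)}$ for every $\delta>0$, and the same then holds for every problem in NP.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lengths}]
Replace each bundle by one item of length $B$. Every link or line request that concerned the bundle now asks for this item. We still have $\sum_hL_h\leq n\leq2k^{119}$. The proofs of Lemmas~\ref{lem:yes} and~\ref{lem:extract} are unchanged. In Lemma~\ref{lem:no}, the item of a heavy marked variable receives less than $B$ before the end of barrier $1$, so all its line requests wait at least $L_1$. We conclude as for Theorem~\ref{thm:main}.
\end{proof}

\section{The Algorithm \SK}\label{sec:alg}

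Let $\ell=\sum_i\ell_i$, $a=\max_ja_j$ and $T=\max\{16,a+2\ell\}$. Set
\[
\epsilon=\frac{\ln T}{\sqrt n},\qquad H=16\sqrt n,\qquad K=72n.
\]
If $\epsilon>1/6$, we broadcast every item repeatedly at rate $1/n$. Request $j$ then waits at most $2n\max_{i\in S_j}\ell_i$, and the ratio is at most $2n\leq12\sqrt n\ln T$. We assume from now on that $\epsilon\leq1/6$.

The algorithm first plans broadcasts that would need bandwidth $1/(1-\epsilon)$. It then recovers the excess by skipping a random $6\epsilon$ fraction of them. Since there are only $n$ items, most of the bandwidth of a busy period goes to items that will soon be sent again. A skipped broadcast of item $i$ will thus delay its users by only $O(n\ell_i)$.

\paragraph{The linear program.}
Let $\rho=\lceil\log_2T\rceil$. The dates $a_j$ and $a_j+2^r$, for all $j$ and $0\leq r\leq\rho$, cut $[0,3T]$ into polynomially many pieces. The variables are rates $x_i(t)\geq0$, constant on each piece and zero outside $[0,3T]$, and numbers $z_{j,r}\geq0$ with $z_{j,\rho}=0$. We require that $\sum_ix_i(t)\leq1$, that item $i$ receive at most $\ell_i$ on each piece, and that
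\[
\int_{a_j}^{a_j+2^r}x_i(t)\,dt\geq(1-z_{j,r})\ell_i\qquad\text{for all $j$, $r$ and $i\in S_j$.}
\]
We minimize $\sum_{j,r}2^rz_{j,r}$. Given an optimal solution, let $d_j=a_j+2^r$, where $r$ is the least index with $z_{j,r}\leq\epsilon$.

\begin{lemma}[Tentative deadlines]\label{lem:lp}
$\sum_j(d_j-a_j)\leq9\OPT/\epsilon$.
\end{lemma}

\begin{proof}
Take any schedule of bandwidth $1$, and let $f_j$ be the flow time of request $j$. Follow the schedule until time $a+\ell$, then give each item $i$ a further $\ell_i$. Each item of $S_j$ receives its length within a time $f'_j\leq\min\{2f_j,T\}$ after $a_j$. Average the rates on each piece, and cap the amount of item $i$ at $\ell_i$ per piece. Set $z_{j,r}=1$ if $2^r<f'_j$, and $0$ otherwise. This is a feasible solution of value at most $2\sum_jf'_j$, so the linear program has value at most $4\OPT$.

If $d_j-a_j=2^r$ with $r\geq1$, then $z_{j,r-1}>\epsilon$, and so $2^r\leq(2/\epsilon)2^{r-1}z_{j,r-1}$. Hence $\sum_j(d_j-a_j)\leq q+8\OPT/\epsilon$.
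\end{proof}

\paragraph{The rounding.}
Let $Y_i(t)=\frac1{(1-\epsilon)\ell_i}\int_0^tx_i$, so that $Y_i(d_j)-Y_i(a_j)\geq1$ for $i\in S_j$. The \emph{periods} of item $i$ are the intervals $(cK\ell_i,(c+1)K\ell_i]$, for integers $c\geq0$.
\begin{enumerate}
\item Draw $\alpha_i$ uniformly in $(0,1]$ for each item $i$. For each integer $m\geq0$ with $\alpha_i+m\leq Y_i(3T)$, release a \emph{ticket} of length $\ell_i$ at the first integer time $t$ with $Y_i(t)\geq\alpha_i+m$. The tickets of an item are ordered by $m$.
\item Draw $u$ uniformly in $(0,1]$ for each ticket. If $u>6\epsilon$, the ticket is \emph{regular} and gets a window of length $\lceil H\ell_i/u\rceil$. Otherwise it is \emph{lazy}. A lazy ticket gets a window of length $K\ell_i$ if it is the last ticket of its item in its period, and is skipped otherwise. Windows start at the release time.
\item If the windows violate the EDF condition of Section~\ref{sec:def}, start again from step~1.
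\item While the window of a ticket contains the window of another ticket of the same item, discard the former. Run EDF on the remaining tickets, each being one broadcast of its item.
\end{enumerate}
All draws are independent, and the bits of the random reals are generated as needed. The cap in the linear program ensures that there are polynomially many tickets. After step~4, the windows of an item have increasing release times and increasing deadlines. EDF therefore runs the broadcasts of an item one after another, and the schedule is valid. Every window created in step~2 contains an entire broadcast of its item.

\begin{lemma}[The tickets fit in bandwidth $1$]\label{lem:fit}
The test of step~3 succeeds with probability at least $3/4$.
\end{lemma}

\begin{proof}
The tickets have total length at most $3T/(1-\epsilon)+\ell\leq5T$. So it suffices to consider the intervals $[t,t+D]$ with integers $1\leq t\leq3T$ and $1\leq D\leq5T$. Fix one. Let $X$ and $X'$ be the total lengths of the regular and of the lazy tickets whose windows it contains. These tickets are released in $(t-1,t+D-1]$. Put $\theta=H/(2D)$, so that $\theta\epsilon D=8\ln T$.

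\emph{Regular tickets.} Let $\mu_i=Y_i(t+D-1)-Y_i(t-1)$. Then $\sum_i\ell_i\mu_i\leq D/(1-\epsilon)$. The number $N_i$ of tickets of item $i$ released in $(t-1,t+D-1]$ is $\lfloor\mu_i\rfloor$ or $\lceil\mu_i\rceil$, and has mean $\mu_i$. Hence $\E(1+c)^{N_i}\leq e^{c\mu_i}$ for all $c\geq0$.

Such a ticket counts in $X$ only if $u\geq u_i$, where $u_i=\max\{6\epsilon,H\ell_i/D\}$. We can ignore the items with $u_i\geq1$. For the others, $\theta\ell_i\leq u_i/2\leq1/2$, and so
\[
c_i:=(1-u_i)(e^{\theta\ell_i}-1)\leq\theta\ell_i(1-u_i)(1+u_i/2)\leq\theta\ell_i(1-3\epsilon).
\]
By independence,
\[
\E e^{\theta X}\leq\prod_i\E(1+c_i)^{N_i}\leq\exp\Big(\theta D\,\frac{1-3\epsilon}{1-\epsilon}\Big)\leq e^{\theta D(1-2\epsilon)}.
\]
Markov's inequality gives $\Pr[X>(1-\epsilon)D]\leq e^{-\theta\epsilon D}=T^{-8}$.

\emph{Lazy tickets.} Only the items with $K\ell_i\leq D$ contribute to $X'$. For such an item, $\theta\ell_i\leq1$, and at most $3D/(K\ell_i)$ of its periods meet $(t-1,t+D-1]$. Given the $\alpha_i$, the last tickets of all these periods have total length at most $3nD/K=D/24$. Each of them is lazy independently with probability $6\epsilon$. Using $e^{\theta\ell_i}-1\leq2\theta\ell_i$, we get
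\[
\E e^{\theta X'}\leq\exp(6\epsilon\cdot2\theta D/24)=e^{\theta\epsilon D/2}.
\]
Hence $\Pr[X'>\epsilon D]\leq e^{-\theta\epsilon D/2}=T^{-4}$.

By the union bound, the test fails with probability at most $15T^2\cdot2T^{-4}\leq1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
By Lemma~\ref{lem:fit}, the expected number of trials is at most $4/3$. Consider one trial, a request $j$ and an item $i\in S_j$. Since $Y_i(d_j)-Y_i(a_j)\geq1$, some ticket of item $i$ is released in $(a_j,d_j]$. Take the first one. This choice depends only on $\alpha_i$, so its number $u$ is uniform. Let $\Delta_{j,i}=\lceil H\ell_i/u\rceil$ if it is regular, and $\Delta_{j,i}=2K\ell_i$ if it is lazy.

If the trial succeeds, $[a_j,d_j+\Delta_{j,i}]$ contains an entire broadcast of item $i$. This is clear unless the ticket is skipped. In that case, the last ticket of its period is released at most $K\ell_i$ later and is not skipped. The window of that ticket has length at most $K\ell_i$, because $H/(6\epsilon)\leq K$. So the flow time of a successful trial is at most
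\[
\Phi=\sum_j(d_j-a_j)+\sum_j\sum_{i\in S_j}\Delta_{j,i}.
\]
Moreover, since $n\leq T$,
\[
\E\Delta_{j,i}\leq\ell_i\Big(1+H\ln\frac1{6\epsilon}+12\epsilon K\Big)=O(\ell_i\sqrt n\log T).
\]
With Lemma~\ref{lem:lp} and $\sum_j\sum_{i\in S_j}\ell_i\leq\OPT$, we obtain $\E\Phi=O(\sqrt n\log T)\OPT$. Conditioning on success multiplies this expectation by at most $4/3$.
\end{proof}

\paragraph{Concluding remarks.}
For unit lengths, Theorem~\ref{thm:main} and Fact~\ref{fact:ignore} determine the best ratio in terms of $k$. In terms of $n$, our bounds leave the exponent between $1/120$ and $1/2$. We have not optimized the former, and the true value remains open. It would also be interesting to know the best offline ratio with bandwidth $1+\epsilon$ when $\epsilon$ is a fixed constant, since our reduction only tolerates polynomially small extra bandwidth.

\end{document}
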